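\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Separated Lie models by killing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\freeL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\incl}{\hookrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
A theorem of Bubenik states that a free differential graded Lie algebra, given with a decomposition into stages, has a quasi-isomorphic extension which is \emph{separated}. We give an elementary proof in less than a page, by building the extension together with a retraction onto the original algebra. The extension has finite type, but it may have infinitely many stages. A model of $\CP^2$ with four generators shows that this cannot be avoided.
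\end{abstract}

\maketitle

\section{Introduction}

We work over $\Q$. Lie algebras are graded by positive integers, called \emph{dimensions}, and \emph{finite type} means that each graded piece has a finite basis. By the work of Quillen~\cite{quillen}, a simply connected space $X$ has a \emph{Lie model}: a differential graded Lie algebra (dgL), free as a Lie algebra, which encodes the rational homotopy type of $X$ and has homology $\pi_*(\Omega X)\otimes\Q$. Bubenik~\cite{bubenik:separated} singled out a class of models whose homology can be computed stage by stage. His main theorem says that every model can be enlarged to one in this class, and our purpose is to give it a short proof.

Let $L=(\freeL V,d)$, where $\freeL V$ is the free graded Lie algebra on $V$. Suppose that $V=\bigoplus_{i\geq 1}V_i$ carries a second grading, called \emph{degree}, and that
\begin{equation} \label{eq:cond}
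dV_{i+1}\subset L_i \quad (i\geq 0), \qquad\text{where } L_i=\freeL(V_1\oplus\dots\oplus V_i).
\end{equation}
We call $L_i$ the $i$th \emph{stage} of $L$; thus $L_0=0$. The \emph{length} of $L$ is the supremum of the $i$ with $V_i\neq 0$. A \emph{bigraded extension} of $L$ is a dgL satisfying~\eqref{eq:cond} that is obtained by adjoining further free generators, while those of $L$ keep their degrees, dimensions and differentials.

Write $HL_i^-$ for the image of $HL_{i-1}\to HL_i$, and $HL_i^+$ for the ideal of $HL_i$ generated by the classes of the cycles $dv$, $v\in V_{i+1}$.

\begin{defn}[{\cite[Definition 1.1]{bubenik:separated}}]
The dgL $L$ is \emph{separated} when
\begin{equation} \label{eq:sep}
HL_i^+\cap HL_i^-=0
\end{equation}
holds for every $i\geq 1$.
\end{defn}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{bubenik:separated}}] \label{thm:main}
Every dgL $L$ of finite type satisfying~\eqref{eq:cond}, of finite or infinite length, has a separated bigraded extension $M$ of finite type for which the inclusion $L\incl M$ is a quasi-isomorphism.
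\end{theorem}

A free dgL always satisfies~\eqref{eq:cond} if degree is taken to be dimension. So we recover \cite[Corollary 1.3]{bubenik:separated}, with no hypothesis on LS category.

\begin{corollary}
Every simply connected space with rational homology of finite type has a separated Lie model of finite type.
\end{corollary}

The only earlier argument for Theorem~\ref{thm:main} that we know of is the one in \cite[Section 3]{bubenik:separated}. It repairs the failures of~\eqref{eq:sep} one bidegree at a time, adjoining generators in acyclic pairs so that the homology never changes. A repair in degree $k$ can spoil degree $k-1$. This leads to a nested induction on degree and dimension, which has to track partial forms of separation and the region of bidegrees in which new generators may appear.

Here each stage $M_i$ is built once and never revisited. It comes with a map to the whole of $L$, and the next stage kills the kernel of this map in homology. Separation, the quasi-isomorphism and finite type all follow from that one property. Killing cycles in this way is an old device. It goes back to Tate~\cite{tate}, and it underlies the bigraded and filtered models of Halperin and Stasheff~\cite{hs} and their Lie analogues, due to Oukili~\cite{oukili} (see also~\cite{blanc}). What we add is to feed the given generators of $L$ into the process in their own degrees. The result then extends $L$, and the comparison map is a retraction.

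Theorem~\ref{thm:main} gives no bound on the length of $M$, and this calls for comment. The statement in~\cite{bubenik:separated} names no bound either. However, condition~\eqref{eq:cond} is introduced there with finitely many degrees (although an example of infinite length is also treated), and the proof stops after finitely many rounds of repairs. One might therefore read it as asserting that $M$ has finite length when $L$ does. That assertion is false. What can be achieved with finite length is~\eqref{eq:sep} for all indices but one.

\begin{prop} \label{prop:finite}
Let $L$ be as in Theorem~\ref{thm:main}, of length at most $N<\infty$. Then $L$ has a bigraded extension $M$ of finite type and length at most $N+1$ such that $L\incl M$ is a quasi-isomorphism and $HM_i^+\cap HM_i^-=0$ for all $i\neq N$.
\end{prop}

At the remaining index there is a homological obstruction. Let $U$ denote the universal enveloping algebra.

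\begin{prop} \label{prop:obstruction}
Let $L$ be a separated dgL of finite type and length $N<\infty$. If $HL_1\to HL$ is surjective, then the trivial $UHL$-module $\Q$ has a free resolution of length at most $N$.
\end{prop}

\begin{example} \label{ex:cp2}
Let $V_1=\Q\{x,u\}$, $V_2=\Q\{y\}$ and $V_3=\Q\{w\}$, where $x,y,u,w$ have dimensions $1,3,4,5$. Define $L=(\freeL V,d)$ by
\[
dx=du=0,\qquad dy=[x,x],\qquad dw=u-[x,y].
\]
Using $dw$ as a generator in place of $u$ exhibits $L$ as the free product of the acyclic dgL $\freeL\langle w,dw\rangle$ and the usual Lie model $\freeL\langle x,y\rangle$ of $\CP^2$. So $HL$ is the abelian Lie algebra with basis the classes of $x$ and $[x,y]$, and the second of these is also the class of $u$.

Let $M$ be any bigraded extension for which $L\incl M$ is a quasi-isomorphism. Since $x$ and $u$ lie in $M_1$, the map $HM_1\to HM$ is surjective. If $M$ were separated and of finite length, Proposition~\ref{prop:obstruction} would give a free resolution of $\Q$ of finite length over
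\[
UHM=\Q[x]/(x^2)\otimes\Q[u].
\]
This would restrict to such a resolution over $\Q[x]/(x^2)$, and there is none. Hence \emph{every separated quasi-isomorphic bigraded extension of $L$ has infinite length.}
\end{example}

\begin{rem}
\begin{enumerate}
\item Each application of \cite[Proposition 3.8]{bubenik:separated} may increase the length by one. The $N$ applications made there yield the conclusion of Proposition~\ref{prop:finite}, with $N+1$ in place of $N$.
\item Infinite length does not hinder the computation of $HM$ by stages, since each $M_i$ is separated of finite length and $HM=\varinjlim HM_i$.
\item The example concerns extensions of a given model; $\CP^2$ itself has a separated model of length two. We do not decide whether every space of finite category has some separated model of finite length.
\end{enumerate}
\end{rem}

The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:main}. Section~\ref{sec:length} and the appendix serve only to prove the two propositions on length.

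\section{Background} \label{sec:background}

We refer to \cite[Part IV]{fht} for Lie models. A simply connected space with rational homology of finite type has a Lie model of finite type, and a quasi-isomorphic bigraded extension of such a model is again one. The free product of Lie algebras is written $\amalg$, and the dimension of an element $z$ is written $|z|$. All bases are homogeneous. Since dimensions are positive, $\freeL V$ has finite type if and only if $V$ does.

The standard facts below are needed only for the results on length. None of them is used in Section~\ref{sec:main}.

\begin{enumerate}
\item[(B1)] For a Lie algebra $\g$ we have $\g\amalg\freeL V\cong\g\ltimes\freeL(U\g\otimes V)$, because the two sides have the same universal property.

\item[(B2)] For a dgL $P$ and a chain complex $W$ we have $HUP\cong UHP$ and $H\freeL W\cong\freeL HW$ \cite[Appendix B]{quillen}. With (B1) this gives $H(P\amalg\freeL W)\cong HP\amalg\freeL HW$. In particular, $P\incl P\amalg\freeL W$ is a quasi-isomorphism if $W$ is acyclic.

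\item[(B3)] A graded subalgebra of a free graded Lie algebra is free \cite{mikhalev,shtern}. A free graded Lie algebra $J$ is freely generated by any graded complement of $[J,J]$.

\item[(B4)] If $\g=\freeL V/J$, there is an exact sequence of $U\g$-modules
\[
0\to J/[J,J]\to U\g\otimes V\to U\g\to\Q\to 0.
\]
It arises by applying $\Q\otimes_{UJ}-$ to the resolution $0\to U\freeL V\otimes V\to U\freeL V\to\Q\to 0$, which is free over $UJ$, since $\operatorname{Tor}_1^{UJ}(\Q,\Q)=J/[J,J]$.
\end{enumerate}

\section{Constructing separated extensions} \label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the stages $M_i\supset L_i$ in turn, together with compatible dgL maps $r\colon M_i\to L$ that restrict to the inclusion on $L_i$. Start with $M_0=0$. Given $M_i$ and $r$, let
\[
K_i=\ker(Hr\colon HM_i\to HL).
\]
Choose cycles $z_\alpha\in M_i$ representing a basis of $K_i$, and elements $y_\alpha\in L$ with $dy_\alpha=rz_\alpha$. Let $A_{i+1}$ be spanned by new generators $a_\alpha$ of degree $i+1$ and dimension $|z_\alpha|+1$, and set
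\[
M_{i+1}=M_i\amalg\freeL(V_{i+1}\oplus A_{i+1}),\qquad da_\alpha=z_\alpha,\qquad ra_\alpha=y_\alpha.
\]
On $V_{i+1}$ keep the given differential, which takes values in $L_i\subset M_i$, and let $r$ be the inclusion. The identities $d^2=0$ and $rd=dr$ hold on generators, hence everywhere.

The union $M=\bigcup_i M_i$ is a bigraded extension of $L$, and $r\colon M\to L$ is the identity on $L$. An element of $K_i\cap HM_i^-$ is the image of an element of $K_{i-1}$, and we have made $K_{i-1}$ vanish in $HM_i$. Therefore
\begin{equation} \label{eq:key}
K_i\cap HM_i^-=0\qquad\text{for all } i\geq 1.
\end{equation}

\emph{$M$ is separated.} For each generator $v$ of degree $i+1$ we have $r(dv)=d(rv)$, so the class of $dv$ lies in the ideal $K_i$. Thus $HM_i^+\subset K_i$, and~\eqref{eq:key} gives $HM_i^+\cap HM_i^-=0$.

\emph{The inclusion is a quasi-isomorphism.} Every class in $HM$ comes from some $HM_i^-$, so $Hr\colon HM\to HL$ is injective by~\eqref{eq:key}. It is also a left inverse of $HL\to HM$. Hence both maps are isomorphisms.

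\emph{$M$ has finite type.} By induction on $i$, each $A_i$ and each $M_i$ has finite type. We show by induction on $n$ that $M$ has finitely many generators of dimension at most $n$. For $n=0$ there are none. If the claim holds for $n$, these generators all lie in some $M_m$. Let $i>m$. In dimensions at most $n$, the stages $M_{i-1}$ and $M_i$ have the same cycles, so there $HM_i^-=HM_i$, and $K_i=0$ by~\eqref{eq:key}. Hence $A_{i+1}$ vanishes in dimensions at most $n+1$. All generators of dimension at most $n+1$ therefore lie in $V\oplus A_1\oplus\dots\oplus A_{m+1}$, which has finite type.
\end{proof}

\section{The length of separated dgLs} \label{sec:length}

For Proposition~\ref{prop:finite} we borrow the pairs of generators of \cite[Lemma 3.1]{bubenik:separated}, and adjoin them in order of dimension.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Define bigraded extensions $L=P^0\subset P^1\subset\cdots$ of length at most $N$ as follows. To obtain $P^n$, choose for each $i<N$ a basis $\{dy_\alpha\}$, with $y_\alpha\in P^{n-1}$, of the $n$-dimensional boundaries of $P^{n-1}$ that lie in its $i$th stage. Adjoin generators $a_\alpha$ of degree $i+1$ and dimension $n+1$ with $da_\alpha=dy_\alpha$. There are finitely many of these for each $n$, so $P=\bigcup_n P^n$ has finite type.

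Using the cycles $c_\alpha=a_\alpha-y_\alpha$ as generators in place of the $a_\alpha$, we have $P^n=P^{n-1}\amalg(\freeL\langle c_\alpha\rangle,0)$. Hence $P$ retracts onto each $P^{n-1}$, and $P=L\amalg(\freeL C,0)$, where $C$ is spanned by all the $c_\alpha$.

Let $i<N$, and let $z\in P_i$ be an $n$-dimensional boundary of $P$. Then $z$ lies in $P^{n-1}$ for dimensional reasons, and the retraction shows that it bounds there. By construction it bounds in $P_{i+1}$. So $HP_i^-\to HP$ is injective for $i\leq N$.

Now form $M$ by adjoining generators $b_\alpha$ of degree $N+1$ with $db_\alpha=c_\alpha$. Then $M=L\amalg\freeL\langle b_\alpha,db_\alpha\rangle$ has finite type, and $L\incl M$ is a quasi-isomorphism by (B2). For $i<N$ the map $HM_i\to HM_N=HP$ vanishes on $HM_i^+$ and is injective on $HM_i^-$. For $i>N$ we have $HM_i^+=0$.
\end{proof}

The next proof uses Lemma~\ref{lem:attach} of the appendix. Its first paragraph follows the argument of \cite[Theorems 4.2 and A.1]{bubenik:separated}.

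\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Put $\g=HL$, $J_i=HL_i^+$ and $Q_i=J_i/[J_i,J_i]$. We first show that every $J_i$ is a free Lie algebra, starting from $J_0=0$. If $J_{i-1}$ is free, Lemma~\ref{lem:attach} gives a filtration of $HL_i$ with
\[
F_0=HL_i^-=HL_{i-1}/J_{i-1},\qquad \gr HL_i\cong HL_i^-\ltimes\freeL R_i,
\]
and an exact sequence of $HL_i^-$-modules
\begin{equation} \label{eq:syzygy}
0\to R_i\to U(HL_i^-)\otimes V_i\to Q_{i-1}\to 0.
\end{equation}
Give $J_i$ the induced filtration. Since $J_i\cap F_0=0$, the Lie algebra $\gr J_i$ lies in $\freeL R_i$, and so is free by (B3). Lifts of bihomogeneous free generators of $\gr J_i$ freely generate $J_i$, because the resulting map from a free Lie algebra is an isomorphism on associated graded objects. This completes the induction.

It follows that $HL_i\to HL_{i+1}$ has kernel $J_i$ for every $i$. By separation, each map $HL_i^-\to HL_{i+1}^-$ is injective, and hence so is $HL_i^-\to\g$. For $i\geq 2$ the last map is also surjective, by hypothesis. Therefore
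\[
HL_i/J_i\cong\g\quad(i\geq 1),\qquad HL_i=F_0\oplus J_i\quad(i\geq 2).
\]
For $i\geq 2$ this gives $\gr J_i=\freeL R_i$. So $J_i$ is freely generated by $J_i\cap F_1$, which is a module over $F_0\cong\g$ isomorphic to $R_i$. Thus $Q_i\cong R_i$ as $\g$-modules, and~\eqref{eq:syzygy} becomes
\[
0\to Q_i\to U\g\otimes V_i\to Q_{i-1}\to 0\qquad(i\geq 2).
\]
Splice these sequences with the sequence (B4) for $\g=\freeL V_1/J_1$. Since $Q_N=0$, we obtain a free resolution
\[
0\to U\g\otimes V_N\to\dots\to U\g\otimes V_1\to U\g\to\Q\to 0. \qedhere
\]
\end{proof}

\appendix

\section{The homology of a free attachment}

The following lemma is a Lie algebra form of \cite[Theorem 3.12]{bubenik:free}, which rests on a theorem of Anick~\cite{anick}. We use their spectral sequence, and compute its $E^2$ term directly because we need to identify the module $R$.

Let $P$ and $P'=P\amalg\freeL V$ be dgLs of finite type, where the differential of $P'$ extends that of $P$ and $dV\subset P$. Give $P$ weight $0$ and $V$ weight $1$. Let $F_k\subset HP'$ consist of the classes represented by sums of terms of weight at most $k$. Put $\g=HP$, let $\delta v\in\g$ be the class of $dv$, let $J$ be the ideal generated by $\delta V$, and put $\h=\g/J$. Finally, let $R$ be the kernel of the surjection of $\h$-modules
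\[
\partial\colon U\h\otimes V\to J/[J,J],\qquad s\otimes v\mapsto(-1)^{|s|}s\cdot\delta v.
\]

\begin{lemma} \label{lem:attach}
If $J$ is a free Lie algebra, then $P\incl P'$ induces an isomorphism $\h\cong F_0$, and $\gr HP'\cong\h\ltimes\freeL R$, with the $\h$-module $R$ in weight~$1$.
\end{lemma}

\begin{proof}
The weight filtration is finite in each dimension, so it gives a spectral sequence of Lie algebras converging to $\gr HP'$. By (B2), $E^1=\g\amalg\freeL V$, and its differential is the derivation $\delta$ which vanishes on $\g$ and sends $v$ to $\delta v$. Subscripts on $E^1$ and $E^2$ denote weight. Clearly $E^2_0=\h$, and in positive weights $E^2$ agrees with the homology of $I=\ker(E^1\to\h)$.

By the Poincar\'e--Birkhoff--Witt theorem, $U\g\cong UJ\otimes S$ as a left $UJ$-module, for a subspace $S\subset U\g$ that projects isomorphically onto $U\h$. Applying (B1) twice,
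\[
I=J\ltimes\freeL(UJ\otimes S\otimes V)=J\amalg\freeL(S\otimes V).
\]
Identify $S$ with $U\h$. Then $\delta\colon S\otimes V\to J$ lifts $\partial$. Write $S\otimes V=R\oplus C$. Since $\delta$ maps $C$ isomorphically onto a complement of $[J,J]$, (B3) gives $J=\freeL(\delta C)$. Hence $I=D\amalg\freeL R$ as a Lie algebra, where $D=\freeL(C\oplus\delta C)$. The dgL $D$ is acyclic by (B2), and its differential preserves bracket length.

For $\rho$ in a basis of $R$, the cycle $\delta\rho$ lies in $[J,J]$. So $\delta\rho=\delta c_\rho$ for some $c_\rho\in[D,D]$ of weight $1$. Then $I=D\amalg(\freeL\langle\rho-c_\rho\rangle,0)$ as a dgL, and by (B2) the classes of the $\rho-c_\rho$ freely generate $HI$. The $\g$-linear projection $E^1_1=U\g\otimes V\to U\h\otimes V$ vanishes on $[J,E^1_1]$, which contains both $\delta E^1_2$ and the $c_\rho$. It therefore induces an isomorphism of $\h$-modules $E^2_1\cong R$.

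Thus $E^2\cong\h\ltimes\freeL R$. The later differentials are derivations that lower weight by at least two, and $E^2$ is generated in weights $0$ and $1$. So they all vanish.
\end{proof}

\end{document}
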